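\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{palatino}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\RRR{{\mathrm R}}
\def\HHH{{\mathrm H}}
\def\TTT{{\mathrm T}}
\def\EEE{{\mathrm E}}
\def\Ric{{\mathrm{Ric}}}
\def\Rm{{\mathrm{Rm}}}
\def\Id{{\mathrm{Id}}}
\def\trace{{\mathrm{tr}}}

\title[Codazzi Tensors with Two Eigenvalues]{Codazzi Tensors with Two Eigenvalues:\\ a Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We revisit the structure theorem of Catino, Mantegazza and Mazzieri~\cite{cmm} for Codazzi tensors with eigenvalues of multiplicities $1$ and $n-1$. The theorem cannot be proved as stated, because the first of its three assertions is false, even in Euclidean space and on compact analytic manifolds. From a single identity we derive a complete local normal form, the other two assertions, and a necessary and sufficient condition for the first. We then check that the application to three--dimensional gradient Ricci solitons remains true.
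\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A smooth field $\TTT$ of self--adjoint endomorphisms on a Riemannian manifold $(M^n,g)$ is a Codazzi tensor when
$$
(\nabla_X\TTT)Y=(\nabla_Y\TTT)X
$$
for all tangent vectors $X,Y$. We are concerned with the case where $n\geq3$ and $\TTT$ has everywhere a simple eigenvalue $\rho$ and an eigenvalue $\sigma\neq\rho$ of multiplicity $n-1$. We write $V_\sigma$ for the eigendistribution of $\sigma$, and $W$ for the open set where $d\sigma\neq0$. A \emph{warped product} will always have an interval as its base: it is a metric $ds^2+\phi(s)^2G$, with $G$ independent of $s$, and its \emph{fibers} are the level sets of $s$.

If $\TTT$ has constant trace, then $g$ is locally a warped product, by a result of Derdzi\'nski (see~\cite{derd} and~\cite[16.12]{besse}). Merton~\cite{merton} showed that it is enough for $\rho$ to be constant along $V_\sigma$, and gave examples, with $\sigma$ constant, in which the conclusion fails. The main theorem of Catino, Mantegazza and Mazzieri~\cite[Theorem~2.1]{cmm} makes the following assertions with no additional hypothesis, all the hypersurfaces involved being tangent to $V_\sigma$.
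\begin{enumerate}
\item On $\overline W$ the metric is locally a warped product, with $\sigma$ constant on the fibers.
\item The set $\partial W$ is a disjoint union of connected totally geodesic hypersurfaces, on each of which $\sigma$ is constant.
\item Every component of $M\setminus\overline W$ carries a foliation by totally geodesic hypersurfaces, and $\sigma$ is constant on the component.
\end{enumerate}

Our aim was a simpler proof of this theorem. At full strength no proof exists, since \emph{assertion~(1) is false in every dimension $n\geq3$}: the Hessian of $|x|^4/(8x_n)$ on a Euclidean half--space is a counterexample. What we prove instead, in Theorem~\ref{main}, is a local description of all the pairs $(g,\TTT)$. It gives (2) and (3) as stated, and shows that (1) holds exactly when Merton's condition holds in $W$.

The proof rests on one observation. If $\nu$ is a unit eigenvector field for $\rho$, the one--form $(\rho-\sigma)g(\nu,\cdot)$ is closed. Taking its primitive as a coordinate reduces the Codazzi equation to a linear ordinary differential equation for the metric. The argument in~\cite{cmm} uses the general theory of eigendistributions of Codazzi tensors, the Codazzi--Mainardi equations and the commutation of $\TTT$ with the Ricci tensor. Ours needs none of these, and involves no curvature and no decomposition theorem.

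Several ingredients have precedents. Conditions~\eqref{three} below repackage the classical eigendistribution formulas of~\cite{derd} and~\cite[Proposition~16.11]{besse}. Tojeiro~\cite[Section~5]{tojeiro} deduced from a general decomposition theorem that a Codazzi tensor with two eigenvalues makes $g$ locally a \emph{twisted} product. He also classified the case where each eigenvalue is constant along its own eigendistribution, and our compact example belongs to that class. The term $(\rho-\sigma)^{-2}dt^2$ of our normal form is the one in Merton's examples. The constancy of $(\rho-\sigma)\sqrt{g_{00}}$ along $V_\sigma$, in adapted coordinates, appears in a three--dimensional setting in Shin~\cite[Lemma~2.7]{shin}, who also finds metrics similar to our compact example~\cite[Theorem~3]{shin}. We do not know of a place where the conflict with (1) has been pointed out.

The corrected theorem is proved in Section~\ref{structure}, where we also locate the error in~\cite{cmm}. Section~\ref{examples} contains the counterexamples. In Section~\ref{solitons} we recover the result on Ricci solitons which was deduced from (1) in~\cite{cmm}.

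\section{The Local Structure Theorem}\label{structure}

By a \emph{leaf} we mean a maximal connected integral manifold of $V_\sigma$. Since $\overline W$ need not be a manifold, at a point of $\partial W$ we read (1) as follows: some neighborhood carries a warped product metric, with fibers tangent to $V_\sigma$, which agrees with $g$ at the points of $\overline W$. Our negative statements involve only the open set $W$, so they do not depend on this convention.

\begin{teo}\label{main}
Let $n\geq3$ and let $\TTT$ be a Codazzi tensor on $(M^n,g)$ having everywhere two distinct eigenvalues $\rho$ and $\sigma$, of multiplicities $1$ and $n-1$. Then every point has a neighborhood $I\times B$, with $I$ an interval, $B$ a ball and coordinates $(t,x)$, in which $V_\sigma=\ker dt$ and
\begin{equation}\label{normal}
\sigma=\sigma(t)\,,\qquad g=\frac{dt^2}{(\rho-\sigma)^2}+e^{2u}\,G\,,\qquad \partial_tu=\frac{\sigma'}{\rho-\sigma}\,,
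\end{equation}
for a metric $G$ on $B$ and a function $u(t,x)$. Conversely, given any smooth data satisfying~\eqref{normal}, the tensor equal to $\rho$ on $\partial_t$ and to $\sigma$ on $\ker dt$ is Codazzi. Moreover,
\begin{itemize}
\item[(a)] assertions (2) and (3) always hold, the hypersurfaces being leaves of $V_\sigma$;
\item[(b)] assertion (1) holds if and only if $\rho$ is constant on each leaf contained in $W$.
\end{itemize}
\end{teo}

\begin{proof}
The function $\rho$ is smooth, being a simple root of the characteristic polynomial. Hence so are $\sigma=(\trace\,\TTT-\rho)/(n-1)$ and the two eigendistributions. Choose locally a unit eigenvector field $\nu$ for $\rho$ and set
$$
\theta=(\rho-\sigma)\,g(\nu,\cdot)\,,\qquad\text{so that}\qquad \TTT Y=\sigma Y+\theta(Y)\,\nu\,.
$$
By the Leibniz rule,
\begin{equation}\label{identity}
(\nabla_X\TTT)Y-(\nabla_Y\TTT)X=X(\sigma)Y-Y(\sigma)X+d\theta(X,Y)\,\nu+\theta(Y)\nabla_X\nu-\theta(X)\nabla_Y\nu\,.
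\end{equation}
As $n\geq3$, every nonzero vector of $V_\sigma$ belongs to a linearly independent pair $X,Y\in V_\sigma$. For such a pair the last two terms are zero, so the right hand side vanishes if and only if $X(\sigma)=Y(\sigma)=d\theta(X,Y)=0$. For $X=\nu$ and $Y\in V_\sigma$, its component along $\nu$ is $d\theta(\nu,Y)-Y(\sigma)$, and its component in $V_\sigma$ is $\nu(\sigma)Y-(\rho-\sigma)\nabla_Y\nu$. The Codazzi equation is therefore \emph{equivalent} to
\begin{equation}\label{three}
d\theta=0\,,\qquad Y(\sigma)=0\,,\qquad \nabla_Y\nu=\frac{\nu(\sigma)}{\rho-\sigma}\,Y\qquad\text{for all }Y\in V_\sigma\,.
\end{equation}

\emph{The normal form.} Near a point $p$, write $\theta=dt$ with $t(p)=0$, and put $N=1/(\rho-\sigma)$. Since $dt(N\nu)=1$, moving a small coordinate ball $B\subset\{t=0\}$ by the flow of $N\nu$ gives coordinates $(t,x)\in I\times B$ with $\partial_t=N\nu$ and $\partial_i\in\ker dt=V_\sigma$. Thus $g=N^2dt^2+g_{ij}\,dx^idx^j$, and the last two conditions in~\eqref{three} become
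\begin{equation}\label{shape}
\sigma=\sigma(t)\,,\qquad \nabla_{\partial_i}\nu=\sigma'(t)\,\partial_i\,.
\end{equation}
It follows that
$$
\partial_tg_{ij}=g\big(\nabla_{\partial_i}(N\nu),\partial_j\big)+g\big(\partial_i,\nabla_{\partial_j}(N\nu)\big)=2N\sigma'g_{ij}\,.
$$
Integration gives~\eqref{normal}, with $G_{ij}=g_{ij}(0,\cdot)$ and
$$
u(t,x)=\int_0^tN(\tau,x)\,\sigma'(\tau)\,d\tau\,.
$$
Conversely, assume~\eqref{normal} and let $\nu=(\rho-\sigma)\partial_t$. Then $\theta=dt$, and the level sets of $t$ have second fundamental form $g(\nabla_{\partial_i}\nu,\partial_j)=\frac12(\rho-\sigma)\partial_tg_{ij}=\sigma'g_{ij}$. So~\eqref{three} holds.

\smallskip
\emph{Proof of (a).} Let $J=\{t\in I:\sigma'(t)\neq0\}$. In the chart, the sets $W$, $\partial W$ and $M\setminus\overline W$ are $J\times B$, $\partial J\times B$ and $(I\setminus\overline J)\times B$. They cut every leaf into three disjoint open subsets, so by connectedness each of them is a union of leaves. By~\eqref{shape}, $\sigma$ is constant on every leaf, and the leaves outside $W$ are totally geodesic. Finally, $d\sigma=0$ on the open set $M\setminus\overline W$, so $\sigma$ is constant on its components.

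\smallskip
\emph{Proof of (b).} Suppose that $\rho$ is constant on the leaves in $W$. Fix $x_0\in B$ and let $N_0(t)=N(t,x_0)$. Then $N=N_0$ on $J\times B$, hence on $\overline J\times B$. As $\sigma'=0$ off $J$, we have $N\sigma'=N_0\sigma'$ in the whole chart, so $u$ depends only on $t$. With $ds=|N_0|\,dt$, the metric $g$ agrees on $\overline J\times B$ with the warped product $ds^2+e^{2u}G$.

Conversely, suppose that $g$ is a warped product near a point of $W$, with $\sigma=\sigma(s)$. As $d\sigma\neq0$, the fibers are tangent to $\ker d\sigma=V_\sigma$, and $|\nabla\sigma|=|d\sigma/ds|$ is constant on them. By~\eqref{normal} we have $|\nabla\sigma|=|\sigma'(t)|\,|\rho-\sigma|$, so $\rho$ is locally constant along the leaves in $W$.
\end{proof}

\begin{rem}
The error in~\cite{cmm} lies in formula~(2.4) there, for the mean curvature $\HHH$ of the leaves. In arbitrary coordinates adapted to the two eigendistributions one has $\nu=\partial_0/\sqrt{g_{00}}$, and~\eqref{three} gives
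$$
\frac{\HHH}{n-1}=\frac{\partial_0\sigma}{(\rho-\sigma)\sqrt{g_{00}}}\,.
$$
In~\cite{cmm} the factor $\sqrt{g_{00}}$ is missing (together with the harmless constant $n-1$), and the constancy of $\HHH$ on the leaves then seems to force that of $\rho$ wherever $\partial_0\sigma\neq0$. It only forces the constancy of $(\rho-\sigma)\sqrt{g_{00}}$, which is the condition $d\theta=0$ and is always satisfied. By the converse part of Theorem~\ref{main}, the functions $\sigma(t)$ and $\rho(t,x)\neq\sigma(t)$ can in fact be prescribed freely.
\end{rem}

\begin{rem}
The example in~\cite[Section~3]{cmm} is a Codazzi tensor, as claimed there. It has $e^{2u}=\sigma$, for which the last equation in~\eqref{normal} reads $(\rho-3\sigma)\sigma'=0$. This is the condition found in~\cite{cmm} by means of Christoffel symbols.
\end{rem}

\section{Two Counterexamples}\label{examples}

Both examples work for every $n\geq3$. The first can be checked without Theorem~\ref{main}.

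\subsection*{A Euclidean example}
Let $M=\{x\in\RR^n:x_n>0\}$ with the flat metric, let $e$ be the last vector of the standard basis, and set
$$
\varphi=\frac{|x|^4}{8x_n}\,,\qquad r=\frac{|x|^2}{2x_n}\,.
$$
The tensor $\TTT=\nabla^2\varphi$ is Codazzi because partial derivatives commute. We have
$$
\nabla\varphi=rx-\frac{r^2}{2}\,e\,,\qquad \nabla r=\frac{x-re}{x_n}\,,\qquad |x-re|=r\,,
$$
and therefore
$$
\TTT=r\,\Id+\frac{1}{x_n}\,(x-re)\otimes(x-re)\,.
$$
The eigenvalues are $\sigma=r$, of multiplicity $n-1$, and $\rho=r+r^2/x_n>\sigma$. Since $|\nabla\sigma|=r/x_n>0$, we have $W=M$.

If (1) were true, $|\nabla\sigma|$ would be locally constant on the level sets of $\sigma$. These are the spheres $|x-re|=r$ with the origin removed, and $r/x_n$ is not constant on any open piece of such a sphere. Hence (1) fails at every point.

\subsection*{A compact example}
Flat space is a warped product in other ways, unrelated to $\TTT$. We now show that (1) remains false if all the requirements on the fibers are dropped. On the torus $M=(\RR/2\pi\ZZ)^n$, with coordinates $x^0,\dots,x^{n-1}$ and flat metric $\delta$, let
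$$
w=n+1+\sum_{a=0}^{n-1}\cos x^a\,,\qquad g=w^{-2}\delta\,,\qquad \sigma=-\cos x^0\,,\qquad \rho=\sigma+w\,.
$$
Then $w\geq1$, and~\eqref{normal} holds with $t=x^0$ and $u=-\log w$. We obtain an analytic Codazzi tensor with eigenvalues $\rho$ and $\sigma$. Here $W=\{\sin x^0\neq0\}$, so $\overline W=M$.

Let $A=-\mathrm{diag}(\cos x^0,\dots,\cos x^{n-1})$ be the flat Hessian of $w$. It has $n$ distinct eigenvalues on a dense open set $\Omega$. By the formulas for a conformal change~\cite[Theorem~1.159]{besse}, the tensor $\Ric-(n-2)A/w$ is pointwise a multiple of $g$, and the plane spanned by $\delta$--orthonormal vectors $X,Y$ has sectional curvature
\begin{equation}\label{sec}
K(X,Y)=w\,\big(A(X,X)+A(Y,Y)\big)-|dw|_\delta^2\,.
\end{equation}

Suppose that $g=ds^2+\phi(s)^2G$ on some nonempty open set. In a warped product, $\partial_s$ is an eigenvector of the Ricci tensor, and all the planes containing it have curvature $-\phi''/\phi$. The first fact makes $\partial_s$ an eigenvector of $A$. The second, by~\eqref{sec}, makes $A$ a multiple of the identity on the orthogonal complement of $\partial_s$. Thus $A$ has an eigenvalue of multiplicity at least $n-1\geq2$ on an open set, contradicting the density of $\Omega$. So \emph{no nonempty open subset of $(M,g)$ is a warped product.}

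\begin{rem}
No nonempty open subset of this torus is foliated by totally geodesic hypersurfaces either. By the Codazzi--Mainardi equations, the normal to such a foliation is an eigenvector of the Ricci tensor. In $\Omega$ the foliation would then be given locally by the level sets of one coordinate $x^a$, and these are totally geodesic only where $\partial_aw=-\sin x^a$ vanishes. Hence the dichotomy for analytic metrics in~\cite[Remark~2.2]{cmm} also fails.
\end{rem}

\section{The Application to Gradient Ricci Solitons}\label{solitons}

Suppose now that $n=3$ and $\Ric+\nabla^2f=\lambda g$, with $f$ a smooth function and $\lambda$ a constant. We denote by $\RRR$ the scalar curvature and set $\Rm(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Differentiating the soliton equation, and then tracing, gives the standard identities
\begin{equation}\label{solid}
(\nabla_X\Ric)Y-(\nabla_Y\Ric)X=-\Rm(X,Y)\nabla f\,,\qquad d\RRR=2\,\Ric(\nabla f,\cdot)\,.
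\end{equation}
The next lemma is~\cite[Lemma~4.1]{cmm}. We include its computation for completeness.

\begin{lemma}
Let $\EEE=\Ric-\frac12\RRR\,g$. Then $\TTT=e^{-f}\EEE$ is a Codazzi tensor.
\end{lemma}

\begin{proof}
In dimension three,
$$
\Rm(X,Y)Z=g(Y,Z)\,\EEE X-g(X,Z)\,\EEE Y+\Ric(Y,Z)X-\Ric(X,Z)Y\,.
$$
Taking $Z=\nabla f$ and using~\eqref{solid}, we find $(\nabla_X\EEE)Y-(\nabla_Y\EEE)X=X(f)\,\EEE Y-Y(f)\,\EEE X$. This is the Codazzi equation for $e^{-f}\EEE$.
\end{proof}

For $\lambda=0$ the following statement is~\cite[Theorem~4.2]{cmm}, whose proof relies on (1). The underlying local classification, for every $\lambda$, is due to Shin~\cite[Theorem~2]{shin}. We show how it follows from the normal form: the soliton equation supplies the condition in Theorem~\ref{main}(b).

\begin{teo}
Let $(M^3,g,f)$ be a complete, simply connected gradient Ricci soliton whose Ricci tensor has at most two distinct eigenvalues at each point of a nonempty open set $U$. Then $(M,g)$ is locally conformally flat, or it is the Riemannian product of $\RR$ and a surface.
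\end{teo}

\begin{proof}
Ricci solitons are real analytic (see~\cite{ivey,kotschwar}). So if $g$ is conformally flat on a nonempty open set, its Cotton tensor vanishes identically and the first alternative holds. Also, on a simply connected analytic Riemannian manifold, a Killing field defined on a connected open set extends to a global, analytic Killing field~\cite{nomizu}. A local parallel unit field thus extends to a global parallel one, and de~Rham's theorem gives the second alternative. It is therefore enough to find one of these two structures on some open set, and we may shrink $U$ freely.

If $\Ric$ is a multiple of $g$ throughout $U$, the curvature is locally constant there and we are done. Otherwise we may assume that $\TTT$ has exactly two eigenvalues on $U$, and that $U=I\times B$ is a chart as in the proof of Theorem~\ref{main}, whose notation we keep.

In dimension three, a plane with unit normal $\xi$ has curvature $-\EEE(\xi,\xi)$. So $V_\sigma$ has curvature $-e^f\rho$, and the planes containing $\nu$ have curvature $-e^f\sigma$. Hence $\RRR=-2e^f(\rho+2\sigma)$, and $\Ric$ has eigenvalue $-e^f(\rho+\sigma)$ on $V_\sigma$. Let $D$ denote the gradient and the covariant derivative of the leaves. Since $D\sigma=0$, the second identity in~\eqref{solid} gives $D\rho=-\sigma Df$, that is,
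\begin{equation}\label{DN}
DN=\sigma N^2Df\,.
\end{equation}
If $\sigma\equiv0$ on $U$, then $N=N(t)$ and $u=0$, so $g$ is a product on $U$ and $\nu$ is parallel. Otherwise we may assume that $\sigma$ has no zeros in $U$.

We claim that $D^2f$ and $D^2N$ are pointwise multiples of the metric of the leaves. For $f$, this follows from the soliton equation and $D^2_{ij}f=\nabla^2_{ij}f-\sigma'\nu(f)\,g_{ij}$. For $N$, note that $g(\nabla_{\partial_t}\nu,\partial_i)=-g(\nu,\nabla_{\partial_i}(N\nu))=-\partial_iN$, so $\nabla_{\partial_t}\nu=-DN$. Together with~\eqref{shape}, this yields
$$
Ne^f\sigma\,g_{ij}=g\big(\Rm(\partial_t,\partial_i)\nu,\partial_j\big)=\big(\sigma''+N(\sigma')^2\big)g_{ij}+D^2_{ij}N\,,
$$
which proves the claim. Now differentiate~\eqref{DN} along a leaf:
$$
D^2N=\sigma N^2D^2f+2\sigma^2N^3\,Df\otimes Df\,.
$$
Thus $Df\otimes Df$ is a multiple of a two--dimensional metric. Having rank at most one, it vanishes. By~\eqref{DN}, the functions $f$, $N$, $\rho$ and $u$ depend only on $t$, so $g$ is a warped product on $U$. By the Gauss equation, each fiber has constant curvature $(\sigma')^2-e^f\rho$. Hence $g|_U$ is conformal to the product of an interval and a surface of constant curvature, which is locally conformally flat.
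\end{proof}

\end{document}
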